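# Exact Synchronization of Nonlinear Multi-Agent Systems Through Anonymous Spike Trains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Neurons encode signals in the rate of their spikes, whereas synchronization theory assumes that the signals themselves are exchanged. Known spiking implementations of nonlinear coupling laws leave an error that vanishes only in the limit of infinite firing rate. This paper shows that the error can be removed at a finite rate. A diffusively coupled network that synchronizes exponentially on a bounded invariant region still does so, exactly and with nearly the same exponent, when its links carry only the spikes of sufficiently fast neurons. The agents may be nonlinear, heterogeneous or chaotic. The neuron may be any smooth model with an exponentially stable firing cycle whose period varies with its input. Each agent sees only the weighted sum of its incoming spike trains, without sender labels. The dependence on timing noise is of optimal order, a converse holds, and linear synaptic filters cannot achieve the same result.

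## I. Introduction

A nerve cell reports the strength of its input through the timing of nearly identical pulses [1]. Central pattern generators (CPGs) coordinate locomotion with such pulses, and robots have been built on the same principle [2]. Neuromorphic hardware also communicates by spikes, because they are cheap to produce and easy to detect.

The theory of multi-agent systems (MASs) was developed for a different kind of link. Its results for linear [3], nonlinear [4] and heterogeneous [5] agents assume that each agent reads the real-valued outputs of its neighbors. Chen [6] asked for a theory of frequency modulated MASs, with rate-coded CPGs as the main motivation. He proved semi-global synchronization of linear agents under a small gain condition, and observed numerically that modulation reduces the effect of noise. In that work, however, the whole state of each carrier is transmitted continuously, and a separate observer is run for each neighbor. A synapse delivers only spike times, and the contributions of different senders are added together.

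Control with actual spikes has advanced quickly since then. Integrate-and-fire controllers achieve practical stabilization of linear plants [7]. Spiking links with a linear decoder give practical input-to-state stability of nonlinear plants [8]. The closest result for networks is [9], where spikes emulate diffusive coupling and the synchronization is again practical. Asymptotic stability was recently obtained for single-input single-output linear plants, by letting the spike amplitude vary with the output [10].

Three other lines of work are related. Pulse-coupled oscillators [11], [12] can synchronize exactly, but what they synchronize is the phase of the firing unit, not an arbitrary system behind it. Time encoding [13] recovers a bandlimited signal from one known spike train, noncausally. Averaging reduces spiking networks to rate models [14], with an additive error.

The common obstacle is ripple. A filtered spike train keeps fluctuating when sender and receiver agree, and these fluctuations push the agents apart again. The receiver cannot simply subtract its own spike train, since the phases of the senders are unknown and differ from one another.

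The main contribution of this paper is a general transfer theorem, Theorem 5.1. Exponential synchronization of an unmodulated network implies exact exponential synchronization of its spiking implementation at every sufficiently high firing rate. Conversely, an exponential bound that is uniform in the firing rate passes to the unmodulated network. Timing noise of size $\delta$ causes an error of order $\delta$, which no protocol can improve in general. To our knowledge, this is the first exact result of this kind for general nonlinear networks with fixed-amplitude spike communication.

The mechanism is simple. Each incoming spike excites the receiver until the moment at which its sender would fire again *if the sender agreed with the receiver*. Under agreement these pulses tile the time axis, whatever the phases, and their sum is a known constant. We prove that in general the ripple is proportional to the disagreement.

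Several ingredients are borrowed. Canceling a spike train by a delay of one period appears in de Cheveigné's auditory model [15]. Error pulses of variable width are classical in phase-locked loops [16], and their averaging is treated in [17]. We also use the graph transform [18] and a finite-window stability argument in the spirit of [19].

The problem is formulated in Section II. The receiver, called a spike comparator, is designed in Section III. Section IV treats synchronization under perturbations that are small after integration, and Section V closes the loop. Examples and limitations are given in Section VI, and Section VII concludes.

## II. Problem Formulation

Consider $n$ agents
$$
\dot\sigma_i=F_i(\sigma_i)+G_i(\sigma_i)\chi_i,\qquad v_i=h_i(\sigma_i),\qquad \hat v_i=\hat h_i(\sigma_i). \tag{1}
$$
The state $\sigma_i\in\mathbb R^{p_i}$ includes any controller or filter states. The maps $F_i,G_i,\nabla h_i,\nabla\hat h_i$ are locally Lipschitz. The current $v_i$ drives the neuron of agent $i$, and $\hat v_i$ is a local reference, usually equal to $v_i$. We write the case of scalar $v_i,\hat v_i,\chi_i$. For vector signals one uses a neuron for each component and applies the same estimates to each channel.

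The graph has weights $a_{ij}\ge0$, with self-loops allowed. Put $\mathcal N_i=\{j:a_{ij}>0\}$, $a_i=\sum_ja_{ij}$ and $\sigma=\operatorname{col}(\sigma_1,\dots,\sigma_n)$.

The target is a nonempty closed set $\mathcal M$ that is forward invariant when $\chi=0$, and on which $v_j=\hat v_i$ for all $j\in\mathcal N_i$. The distance to it is $|\sigma|_{\mathcal M}$. For identical agents, the standard choice is $\mathcal M=\{\sigma_1=\dots=\sigma_n\}$.

All agents use the same type of neuron, for example $\epsilon\dot x=g(x,v)$. The parameter $\epsilon>0$ sets its time scale. We describe the neuron by what happens between two spikes. In the fast time $t/\epsilon$, a neuron that fires in state $w$ and then receives the input $v$ fires next after time $\tau(w,v)$, in state $P(w,v)$.

**Assumption 1.** There are a compact interval $I$, a compact convex set $\mathcal W\subset\mathbb R^q$ with $q\ge0$, and constants $0<\underline\tau\le\bar\tau$, $b>0$ and $\kappa<1$ such that
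$$
\mathcal R=(\tau,P):\mathcal W\times C([0,\bar\tau],I)\to[\underline\tau,\bar\tau]\times\mathcal W
$$
is the restriction of a $C^1$ map with the following properties.

(a) $\mathcal R(w,v')=\mathcal R(w,v)$ whenever $v'=v$ on $[0,\tau(w,v)]$.

(b) $\|D\mathcal R\|\le b$ and $\|\partial_wP\|\le\kappa$, for some norm on $\mathbb R^q$.

(c) $\|D\mathcal R(w,v)-D\mathcal R(w',c)\|\le b(|w-w'|+\|v-c\|_\infty)$ for every constant input $c\in I$.

Property (a) is causality. By (b), $P(\cdot,c)$ has a unique fixed point $w^*(c)$. Put $T(c)=\tau(w^*(c),c)$ and $\Omega=1/T$. The firing rate under a constant current $c$ is $\Omega(c)/\epsilon$. By (c) and the implicit function theorem, $w^*$, $T$ and $\Omega$ have Lipschitz derivatives.

**Remark 2.1.** Assumption 1 holds on a short interval around any current $c_0$ at which a $C^2$ model $\dot x=g(x,v)$ has an exponentially stable periodic orbit. Let a spike be the crossing of a transversal hyperplane, with normal covector $\ell$, near a point of the orbit. Choose a norm in which the linearized Poincaré map contracts, then a small ball $\mathcal W$, and then a short interval $I$. This gives (a) and (b).

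Let $Dx(\theta)$ be the derivative of the solution at time $\theta$ with respect to $(w,v)$. Then
$$
D\tau=-\frac{\ell\,Dx(\tau)}{\ell\,g(x(\tau),v(\tau))},\qquad DP=Dx(\tau)+g(x(\tau),v(\tau))D\tau .
$$
Both $x(\theta)$ and $Dx(\theta)$ are Lipschitz in $(\theta,w,v)$, and $|v(\tau)-c|\le\|v-c\|_\infty$. This gives (c). Thus Hodgkin–Huxley and Hindmarsh–Rose models are covered in regimes of stable tonic firing. The same formulas cover perfect and leaky integrate-and-fire neurons on any compact suprathreshold interval, with $q=0$.

For a signal $v$ on $\mathbb R$, write $v[s](\theta)=v(s+\epsilon\theta)$ for $\theta\in[0,\bar\tau]$. In the original time, the spike-to-spike map is
$$
\mathcal F_v(s,w)=\big(s+\epsilon\tau(w,v[s]),\,P(w,v[s])\big). \tag{2}
$$

Fix $\mu>0$. An *envelope* is a positive nonincreasing function $\varphi$ on $\mathbb R$ such that $e^{\mu t}\varphi(t)$ is nondecreasing. Positive constants and $e^{-\mu t^+}$, with $t^+=\max\{t,0\}$, are envelopes. So are sums of envelopes.

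The agents are held at $\sigma(0)$ for $t\le0$. Neuron $j$ fires at times $s_k$ in states $w_k\in\mathcal W$, $k\in\mathbb Z$, and its spikes reach agent $i$ at times $u_k$. We suppress the indices $i,j$ and assume
$$
\begin{aligned}
(s_{k+1},w_{k+1})&=\mathcal F_{v_j}(s_k,w_k)+(0,n_k),& |n_k|&\le\delta(s_k),\\
u_k&=s_k+d_k,& 0\le d_k&\le\min\{\delta(s_k),\epsilon\underline\tau/2\},
\end{aligned}\tag{3}
$$
for an envelope $\delta$. The disturbances $n_k$ and the delays $d_k$ are otherwise arbitrary. Without noise, each neuron fires periodically before time zero, with an arbitrary phase. Besides its own state, agent $i$ has access only to the measure
$$
\nu_i=\sum_{j\in\mathcal N_i}a_{ij}\sum_k\operatorname{Dirac}(u_k). \tag{4}
$$

The unmodulated counterpart of this system is the *rate network*
$$
\dot\sigma_i=F_i(\sigma_i)+G_i(\sigma_i)\sum_ja_{ij}\big(\Omega(v_j)-\Omega(\hat v_i)\big). \tag{5}
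$$
Denote its vector field by $\bar F$ and its flow by $\Xi_t$. Corollary 5.1 shows that linear diffusive coupling is a special case.

**Assumption 2.** There are a locally Lipschitz function $U$ and levels $U_0<U_1$ such that $\mathcal K=\{U\le U_1\}$ is compact, all currents lie in $I$ on $\mathcal K$, and
$$
U(\Xi_t\sigma)\le\max\{U_0,U(\sigma)\},\qquad \sigma\in\mathcal K,\ t\ge0.
$$

Put $\mathcal K_0=\{U\le U_0\}$. The rate network is called *dissipative* if $\Xi_t\mathcal K\subset\mathcal K_0$ for all large $t$.

**Assumption 3.** There are $N,\lambda>0$ such that $|\Xi_t\sigma|_{\mathcal M}\le Ne^{-\lambda t}|\sigma|_{\mathcal M}$ for $\sigma\in\mathcal K$ and $t\ge0$.

The objective is to compute $\chi_i$ causally from $\nu_i$ and $\hat v_i$ so that $|\sigma(t)|_{\mathcal M}\to0$ exponentially, for a fixed $\epsilon>0$. We proceed in three steps.

*Step 1 (Comparator design).* Reproduce the coupling in (5) with an integrated error of order $\epsilon$ times the disagreement.

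*Step 2 (Perturbed synchronization).* Bound the disagreement in terms of that integrated error.

*Step 3 (Closing the loop).* Combine the two bounds, whose loop gain is of order $\epsilon$.

## III. Design of a Spike Comparator

We consider one receiver and omit its index. At each arrival time $u$, that is, at each atom of $\nu$, the receiver launches a copy of the neuron from a state $\hat w(u)\in\mathcal W$. The copy is driven by the reference $\hat v$ until it fires. Its firing time $r(u)$ is the first component of $\mathcal F_{\hat v}(u,\hat w(u))$. The control is the total weight of the running copies minus the in-degree, scaled by the receiver's own rate:
$$
\chi(t)=\Omega(\hat v(t))\Big(\nu\{u:u\le t<r(u)\}-a\Big). \tag{6}
$$

It remains to choose $\hat w(u)$, since the sender's state is not transmitted. For $u\le0$, take $\hat w(u)=w^*(\hat v(0))$. For $u>0$, let $\hat v^u(t)=\hat v(\min\{t,u\})$ be the reference frozen at time $u$. For each earlier arrival $u'\in[u-2\epsilon\bar\tau,u)$, form the prediction
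$$
(\tilde r(u'),\tilde w(u'))=\mathcal F_{\hat v^u}(u',\hat w(u')).
$$
Select the $u'$ for which $\tilde r(u')$ is nearest to $u$, taking the earliest in a tie, and set $\hat w(u)=\tilde w(u')$.

Consecutive arrivals from one sender are between $\epsilon\underline\tau/2$ and $2\epsilon\bar\tau$ apart. Hence there is always a candidate, and only a bounded number of copies per neighbor must be stored. The rule is causal and uses no labels. For an ordinary differential equation model, the prediction for a running copy depends only on its present state and on $\hat v(u)$, so the comparator is finite-dimensional. If $q=0$, no selection is needed.

For the analysis only, we separate the senders:
$$
\chi=\Omega(\hat v)\sum_ja_je_j,\qquad e_j(t)=\#\{k:u_k\le t<r(u_k)\}-1,\qquad |e_j|\le1+2\bar\tau/\underline\tau. \tag{7}
$$

In this section, all currents are $L$-Lipschitz maps $\mathbb R\to I$ that are constant on $(-\infty,0]$, with $L>0$. The envelopes $\varphi$ and $\delta$ are bounded away from zero, and
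$$
\psi=\epsilon\varphi+\delta .
$$
The parameter $\epsilon$ is sufficiently small. This threshold, and the constants in $C$ and $O(\cdot)$, depend only on the neuron, on $L$ and $\mu$, and on the parameters $\beta,\Theta$ introduced below. They do not depend on $\epsilon,\varphi,\delta$ or the number of senders. Values of an envelope at times a bounded distance apart are comparable.

The following observation is used repeatedly. Let $Y\ge0$ be a bounded function on a subset of $\mathbb R$, and let $\pi$ be an envelope bounded away from zero. Then
$$
Y(t)\le(\kappa+C\epsilon)\sup_{t-2\epsilon\bar\tau\le t'<t}Y(t')+C\pi(t)\ \ \text{for all }t\quad\Longrightarrow\quad Y\le C'\pi. \tag{8}
$$
Indeed, $\sup Y/\pi$ is finite, and $(\kappa+C\epsilon)e^{2\mu\epsilon\bar\tau}\le(1+\kappa)/2$ for small $\epsilon$.

The first lemma shows that the state at a spike is asymptotically a function of the spike time.

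**Lemma 3.1.** *Let $\Lambda=2bL/(1-\kappa)$. For each current $v$ there are a $\Lambda$-Lipschitz map $W:\mathbb R\to\mathcal W$, equal to $w^*(v(0))$ on $(-\infty,0]$, and an increasing homeomorphism $\Phi$ of $\mathbb R$ such that*
$$
\mathcal F_v(s,W(s))=(\Phi(s),W(\Phi(s))). \tag{9}
$$
*The map $\Phi-\mathrm{id}$ is $C\epsilon$-Lipschitz, and $|W-w^*(v)|\le C\epsilon$. Moreover, for any $w\in\mathcal W$, the point $(s^+,w^+)=\mathcal F_v(s,w)$ satisfies*
$$
|s^+-\Phi(s)|\le\epsilon b|w-W(s)|,\qquad |w^+-W(s^+)|\le(\kappa+\epsilon b\Lambda)|w-W(s)|. \tag{10}
$$

*Proof:* Suppose that $W$ is defined and $\Lambda$-Lipschitz on $(-\infty,t]$. On that interval put $\Phi(s)=s+\epsilon\tau(W(s),v[s])$. Then $\Phi-\mathrm{id}$ has Lipschitz constant $\epsilon b(\Lambda+L)<1$, so $\Phi$ is increasing.

Suppose also that (9) holds whenever $\Phi(s)\le t$. By causality, both suppositions are true for $t=0$ and $W=w^*(v(0))$. The formula $W(\Phi(s))=P(W(s),v[s])$ then extends $W$ to $(-\infty,\Phi(t)]$. The extension has Lipschitz constant at most
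$$
\frac{\kappa\Lambda+bL}{1-\epsilon b(\Lambda+L)}=\frac{(1+\kappa)\Lambda/2}{1-\epsilon b(\Lambda+L)}\le\Lambda .
$$
Since $\Phi(t)\ge t+\epsilon\underline\tau$, induction defines $W$ and $\Phi$ on $\mathbb R$.

Next, $|W(\Phi(s))-W(s)|$ and $\|v[s]-v(s)\|_\infty$ are $O(\epsilon)$. Hence $|P(W(s),v(s))-W(s)|\le C\epsilon$, and contraction gives $|W(s)-w^*(v(s))|\le C\epsilon$. Finally, (10) follows from Assumption 1(b) and the Lipschitz bound on $W$. $\square$

The next lemma compares the firing maps of two currents. Its error terms vanish with the disagreement.

**Lemma 3.2.** *Let $\Delta=\hat v-v$ satisfy $|\Delta|\le\varphi$, and let $\hat W,\hat\Phi$ correspond to $\hat v$. Then*
$$
|\hat\Phi-\Phi|\le C\epsilon\varphi. \tag{11}
$$
*If in addition*
$$
|\Delta(t)-\Delta(s)|\le\beta\psi(s)\quad\text{for }0\le t-s\le\epsilon\bar\tau, \tag{12}
$$
*then*
$$
\big|\hat\Phi-\Phi-\epsilon\,(T(\hat v)-T(v))\big|\le C\epsilon\psi. \tag{13}
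$$

*Proof:* Put $Y=|\hat W-W|$. Assumption 1(b) gives $|\hat\Phi-\Phi|\le\epsilon b(Y+\varphi)$. By (9),
$$
Y(\Phi(s))\le\Lambda|\hat\Phi(s)-\Phi(s)|+\kappa Y(s)+b\varphi(s).
$$
Thus $Y\le C\varphi$ by (8), which proves (11).

Now assume (12). If $f$ has a Lipschitz derivative on $I$, then $f(\hat v)-f(v)=m\Delta$, where $m=\int_0^1f'(v+\theta\Delta)\,d\theta$ is bounded and Lipschitz in time. Since $\epsilon\varphi\le\psi$,
$$
\big|[f(\hat v)-f(v)](t)-[f(\hat v)-f(v)](s)\big|\le C\psi(s),\qquad0\le t-s\le\epsilon\bar\tau. \tag{14}
$$

Fix $s$. Put $p=(W(s),v[s])$ and $p_0=(w^*(v(s)),v(s))$, and define $\hat p,\hat p_0$ likewise. Then
$$
|p-p_0|+|\hat p-\hat p_0|\le C\epsilon,\qquad|\hat p_0-p_0|\le C\varphi(s).
$$
With $X=\hat W-W-w^*(\hat v)+w^*(v)$, one has
$$
z:=(\hat p-p)-(\hat p_0-p_0)=\big(X(s),\,\Delta[s]-\Delta(s)\big).
$$
Let $p^\theta=(1-\theta)p+\theta\hat p$ and $p_0^\theta=(1-\theta)p_0+\theta\hat p_0$. Then
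$$
\begin{aligned}
(Q_\tau,Q_P)&:=\mathcal R(\hat p)-\mathcal R(p)-\mathcal R(\hat p_0)+\mathcal R(p_0)\\
&=\int_0^1D\mathcal R(p^\theta)z\,d\theta+\int_0^1\big(D\mathcal R(p^\theta)-D\mathcal R(p_0^\theta)\big)(\hat p_0-p_0)\,d\theta .
\end{aligned}
$$
The input component of $p_0^\theta$ is constant, so the last integral is $O(\epsilon\varphi(s))$ by Assumption 1(c). Together with (12), this yields
$$
|Q_\tau|\le b|X(s)|+C\psi(s),\qquad|Q_P|\le\kappa|X(s)|+C\psi(s). \tag{15}
$$
By (9),
$$
Q_P=\hat W(\hat\Phi(s))-W(\Phi(s))-w^*(\hat v(s))+w^*(v(s)).
$$
By (11), and by (14) with $f=w^*$, this differs from $X(\Phi(s))$ by $O(\psi(s))$. Hence (8) and (15) give $|X|\le C\psi$. The left side of (13) is $\epsilon|Q_\tau|$, so (13) follows. $\square$

We can now state the main property of the comparator.

**Lemma 3.3.** *Suppose that $|\hat v-v_j|\le\varphi$ for every sender $j$. Then*
$$
\int_t^{t+\epsilon\bar\tau}|e_j|\le C\psi(t). \tag{16}
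$$
*Suppose also that each $\hat v-v_j$ satisfies (12). Let $\gamma$ be a vector function whose norm and Lipschitz constant are at most $\beta$. Then, for $0\le t_2-t_1\le\Theta$,*
$$
\left|\int_{t_1}^{t_2}\gamma\,\big[\Omega(\hat v)e_j-\big(\Omega(v_j)-\Omega(\hat v)\big)\big]dt\right|\le C\psi(t_2). \tag{17}
$$

*Proof:* Consider any sender, with current $v$ and associated maps $W,\Phi$. By (3), (10) and (8), one has $|w_k-W(s_k)|\le C\delta(s_k)$. Therefore $s_{k+1}=\Phi(s_k)+O(\epsilon\delta(s_k))$.

On the set of all arrival times, define $Y(u)=|\hat w(u)-\hat W(u)|$. Lemma 3.1 gives
$$
r(u_k)=\hat\Phi(u_k)+O(\epsilon Y(u_k)),\qquad\hat\Phi(u_k)=\hat\Phi(s_k)+d_k+O(\epsilon d_k).
$$
Consequently,
$$
r(u_k)-u_{k+1}=(\hat\Phi-\Phi)(s_k)+d_k-d_{k+1}+O\big(\epsilon Y(u_k)+\epsilon\delta(s_k)\big). \tag{18}
$$

We first show that the copies start from nearly the right states. For $u\le0$, $Y(u)=0$. Let $u>0$. For a candidate $u'$, let $(r',w')=\mathcal F_{\hat v}(u',\hat w(u'))$ be its actual firing time and state. By causality, these do not change if $\hat v$ is frozen at time $\max\{r',u\}$. That frozen signal differs from $\hat v^u$ by at most $L|r'-u|$. Hence
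$$
|\tilde r(u')-r'|\le\epsilon bL|r'-u|\le\tfrac12|r'-u|,\qquad|\tilde w(u')-w'|\le bL|r'-u|.
$$

Now let $u'$ be the selected candidate. Let $u''$ be the preceding arrival from a sender whose spike arrives at $u$. It is also a candidate, so the selection rule implies $|r'-u|\le3|r(u'')-u|$. By (18) and (11),
$$
|r'-u|\le C\epsilon Y(u'')+C\psi(u).
$$
Using (10), we obtain
$$
\begin{aligned}
Y(u)&\le|\tilde w(u')-w'|+|w'-\hat W(r')|+\Lambda|r'-u|\\
&\le(\kappa+\epsilon b\Lambda)Y(u')+C\epsilon Y(u'')+C\psi(u).
\end{aligned}
$$
Thus $Y\le C\psi$ by (8). Notice that $u'$ need not belong to the same sender as $u$. Substitution in (18) gives, for every sender,
$$
|r(u_k)-u_{k+1}|\le C\psi(s_k). \tag{19}
$$

The intervals $[u_k,u_{k+1})$ partition $\mathbb R$. Therefore
$$
e_j=\sum_kp_k,\qquad p_k=\mathbf 1_{[u_k,r(u_k))}-\mathbf 1_{[u_k,u_{k+1})}.
$$
The pulse $p_k$ has constant sign and integral $r(u_k)-u_{k+1}$. It is supported in $J_k=[s_k,s_k+2\epsilon\bar\tau]$. An interval of length $\epsilon\bar\tau$ meets boundedly many $J_k$, so (19) proves (16).

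For (17), put $\Gamma=\gamma\,\Omega(\hat v)$. The integrand is $\sum_kq_k$, where
$$
q_k=\Gamma p_k-\gamma\,(\Omega(v)-\Omega(\hat v))\mathbf 1_{[s_k,s_{k+1})}.
$$
Each $q_k$ is supported in $J_k$, and $\int|q_k|\le C\psi(s_k)$. In the next two displays, all functions on the right are evaluated at $s_k$. Since $\Gamma$ is Lipschitz, (13), (18) and (19) give
$$
\int\Gamma p_k=\epsilon\gamma\,\Omega(\hat v)\big(T(\hat v)-T(v)\big)+\Gamma\,(d_k-d_{k+1})+O(\epsilon\psi).
$$
Also $s_{k+1}-s_k=\epsilon T(v(s_k))+O(\epsilon^2+\epsilon\delta(s_k))$, and $|\Omega(v)-\Omega(\hat v)|\le C\min\{1,\varphi\}$. With (14) for $f=\Omega$, these give
$$
\int_{s_k}^{s_{k+1}}\gamma\,(\Omega(v)-\Omega(\hat v))=\epsilon\gamma\,T(v)\big(\Omega(v)-\Omega(\hat v)\big)+O(\epsilon\psi).
$$
The two leading terms are equal, because $\Omega T=1$. Hence
$$
\int q_k=\Gamma(s_k)(d_k-d_{k+1})+O(\epsilon\psi(s_k)).
$$

The indices with $J_k\subset[t_1,t_2]$ are consecutive, and there are $O(1/\epsilon)$ of them. Their error terms add up to $O(\psi(t_2))$. So do their delay terms, by summation by parts, since $|\Gamma(s_k)-\Gamma(s_{k-1})|\le C\epsilon$ and $d_k\le\psi(s_k)$. Boundedly many other $J_k$ meet $[t_1,t_2]$, and each contributes $O(\psi(t_2))$. This proves (17). $\square$

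**Remark 3.1.** For the perfect integrator, the lemma has an explicit form valid for every $\epsilon$. Let $\epsilon\dot\theta=v>0$, with noise-free spikes at integer values of $\theta$, and let $\epsilon\dot{\hat\theta}=\hat v>0$. Write $\theta=\vartheta(\hat\theta)$ and define $t'$ by $\hat\theta(t')=\hat\theta(t)-1$. Put
$$
\zeta=\epsilon\Big(\int_{\hat\theta-1}^{\hat\theta}\lfloor\vartheta(y)\rfloor dy-\theta+1\Big).
$$
Differentiation gives $\hat ve=v-\hat v+\dot\zeta$. The identity $\int_0^1\lfloor x-y\rfloor dy=x-1$ and the monotonicity of the floor function give $|\zeta(t)|\le\int_{t'}^t|v-\hat v|$. Thus the integrated ripple is at most the disagreement accumulated over one firing period.

## IV. Perturbed Synchronization

The difference between (6) and the coupling in (5) is not small pointwise. We therefore need a robustness result for perturbations that are small only after integration.

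**Lemma 4.1.** *Under Assumption 2, let $\Theta>0$ and let $\pi$ be an envelope. Suppose that $\sigma:[0,t^*]\to\mathcal K$ solves $\dot\sigma=\bar F(\sigma)+\phi$, where*
$$
\Big|\int_{t_1}^{t_2}\phi\Big|\le\pi(t_2)\quad\text{whenever }0\le t_2-t_1\le\Theta .
$$
*The following statements hold with $C$ independent of $\pi$ and $t^*$.*

(a) *$|\sigma(t)-\Xi_{t-t_0}\sigma(t_0)|\le C\pi(t)$ for $0\le t-t_0\le\Theta$.*

(b) *If Assumption 3 holds and $Ne^{-(\lambda-\mu)\Theta}\le1/2$ with $\mu<\lambda$, then*
$$
|\sigma(t)|_{\mathcal M}\le C\big(e^{-\mu t}|\sigma(0)|_{\mathcal M}+\pi(t)\big).
$$

(c) *If $\sigma(0)\in\mathcal K_0$, then $U(\sigma(t))\le U_0+C\sum_{0\le m\le t/\Theta}\pi(m\Theta)$. If also $\Xi_\Theta\mathcal K\subset\mathcal K_0$, then $U(\sigma(t))\le U_0+C\pi(0)$.*

*Proof:* Both trajectories in (a) lie in $\mathcal K$, where $\bar F$ is Lipschitz. For $t'\in[t_0,t]$, one has $|\int_{t_0}^{t'}\phi|\le e^{\mu\Theta}\pi(t)$. Gronwall's inequality proves (a).

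For (b), let $\pi_1=e^{-\mu t}|\sigma(0)|_{\mathcal M}+\pi$ and $R=\sup_{[0,t^*]}|\sigma|_{\mathcal M}/\pi_1<\infty$. For $t\le\Theta$, part (a) with $t_0=0$ gives $|\sigma(t)|_{\mathcal M}\le(N+C)\pi_1(t)$. For $t>\Theta$, part (a) with $t_0=t-\Theta$ gives
$$
|\sigma(t)|_{\mathcal M}\le Ne^{-\lambda\Theta}R\,\pi_1(t-\Theta)+C\pi(t)\le(R/2+C)\pi_1(t).
$$
Hence $R\le2(N+C)$.

For (c), part (a) and the Lipschitz continuity of $U$ on $\mathcal K$ give
$$
U(\sigma(t))\le\max\{U_0,U(\sigma(t_0))\}+C\pi(t_0),\qquad0\le t-t_0\le\Theta .
$$
Iteration over $t_0=0,\Theta,2\Theta,\dots$ proves the first claim. For the second, take $t_0=(t-\Theta)^+$ in (a) and note that $\Xi_{t-t_0}\sigma(t_0)\in\mathcal K_0$. $\square$

## V. Synchronization of a Spiking MAS

We now connect the comparators to the agents.

**Theorem 5.1.** *Consider the agents (1), the spike trains (3)–(4) and the comparators (6), under Assumptions 1 and 2. Let $\sigma(0)\in\mathcal K_0$, and let the initial phases of the neurons be arbitrary.*

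(i) *Under Assumption 3, for every $\mu\in(0,\lambda)$ there are $\epsilon_0,\delta_0,C>0$ such that, for all $\epsilon\le\epsilon_0$ and every noise envelope $\delta$,*
$$
|\sigma(t)|_{\mathcal M}\le C\big(e^{-\mu t}|\sigma(0)|_{\mathcal M}+\delta(t)\big) \tag{20}
$$
*as long as the solution stays in $\mathcal K$. It stays in $\mathcal K$ forever if $\int_0^\infty\delta\le\delta_0$, or if the rate network is dissipative and $\delta(0)\le\delta_0$.*

(ii) *In particular, without noise the solution exists for all $t\ge0$, and synchronization is exact:*
$$
|\sigma(t)|_{\mathcal M}+\max_i\int_t^{t+1}|\chi_i|\le Ce^{-\mu t}|\sigma(0)|_{\mathcal M}. \tag{21}
$$

(iii) *Conversely, drop Assumption 3 and let the noise be zero. For every $\Theta>0$ and all small $\epsilon$, one has $|\sigma(t)-\Xi_t\sigma(0)|\le C_\Theta\epsilon$ on $[0,\Theta]$. Hence, if (21) holds with fixed $C,\mu$ along a sequence $\epsilon\to0$, then*
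$$
|\Xi_t\sigma(0)|_{\mathcal M}\le Ce^{-\mu t}|\sigma(0)|_{\mathcal M}\quad\text{for all }t\ge0.
$$

*Proof:* Between spikes, arrivals and firings of copies, every $e_{ij}$ is constant. The agents then obey an ordinary differential equation that is Lipschitz on $\mathcal K$, and by causality its solution determines the next event. A bounded time interval contains finitely many events, by (3). The solution therefore exists until it leaves $\mathcal K$.

By (7), the inputs $\chi_i$ are bounded independently of $\epsilon$ and of the noise. Thus there is a fixed Lipschitz constant $L$ for $\sigma$ and all currents while $\sigma\in\mathcal K$.

Choose $\Theta$ with $Ne^{-(\lambda-\mu)\Theta}\le1/2$. In the dissipative case, also require $\Xi_\Theta\mathcal K\subset\mathcal K_0$. Let $[0,t^*]$ be any bounded interval on which $\sigma\in\mathcal K$, and put
$$
\rho(t)=e^{-\mu t^+}|\sigma(0)|_{\mathcal M}+\delta(t),\qquad R=\max\Big\{1,\sup_{[0,t^*]}|\sigma|_{\mathcal M}/\rho\Big\}.
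$$
Freeze $\sigma$, $\rho$ and $\delta$ at time $t^*$, and continue the neurons and comparators without further noise. By causality, nothing changes up to $t^*$. The frozen envelopes are bounded away from zero, so Section III applies. No constant below depends on $R$ or $t^*$.

For $j\in\mathcal N_i$, consider the functions
$$
\hat h_i-h_j\qquad\text{and}\qquad\nabla\hat h_i\cdot F_i-\nabla h_j\cdot F_j .
$$
Both are locally Lipschitz. The first vanishes on $\mathcal M$ by definition, and the second by invariance of $\mathcal M$. On $\mathcal K$, both are therefore bounded by $C_1|\sigma|_{\mathcal M}$ for some $C_1>0$. Set $\varphi=C_1R\rho$ and $\psi=\epsilon\varphi+\delta$. Then $\Delta=\hat v_i-v_j$ satisfies
$$
|\Delta|\le\varphi,\qquad|\dot\Delta|\le\varphi+C(|\chi_i|+|\chi_j|)\quad\text{almost everywhere}.
$$

The first bound gives (16) on every link. Integrating the second bound over an interval of length at most $\epsilon\bar\tau$, and using (16), gives (12) with a fixed $\beta$. We may thus apply (17) with $\gamma=G_i(\sigma_i)$. It shows that $\phi=\dot\sigma-\bar F(\sigma)$ satisfies the hypothesis of Lemma 4.1 on $[0,t^*]$, with $\pi=C\psi$.

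Lemma 4.1(b) now gives $|\sigma|_{\mathcal M}\le C(\rho+\epsilon R\rho)$. Hence
$$
R\le C_2(1+\epsilon R)
$$
for a constant $C_2\ge1$. For $\epsilon\le1/(2C_2)$, it follows that $R\le2C_2$. This proves (20).

We now have $\psi\le C(\epsilon e^{-\mu t}|\sigma(0)|_{\mathcal M}+\delta)$ on $[0,t^*]$, and $|\sigma(0)|_{\mathcal M}$ is bounded on $\mathcal K_0$. The original envelope satisfies $\delta(m\Theta)\le C\int_{m\Theta}^{(m+1)\Theta}\delta$. Lemma 4.1(c) therefore gives
$$
U(\sigma(t))\le U_0+C\Big(\epsilon+\int_0^\infty\delta\Big),
$$
and $U(\sigma(t))\le U_0+C(\epsilon+\delta(0))$ in the dissipative case. For small $\epsilon_0$ and $\delta_0$, the relevant bound is below $(U_0+U_1)/2$. The solution then never reaches the level $U_1$, which proves (i).

For (ii), apply (i) with $\delta=\delta_1e^{-\mu t^+}$. Summing (16) over $O(1/\epsilon)$ intervals gives $\int_t^{t+1}|\chi_i|\le C\psi(t)/\epsilon$. Letting $\delta_1\to0$ proves (21).

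For (iii), take the constant envelopes $\varphi=\operatorname{diam}I$ and $\delta=\epsilon$. Condition (12) holds because the currents are $L$-Lipschitz. Lemma 3.3 then gives the hypothesis of Lemma 4.1 with $\pi=C_\Theta\epsilon$. Part (c) keeps the solution in $\mathcal K$ on $[0,\Theta]$ for small $\epsilon$, and part (a) gives the estimate. The last assertion follows by letting $\epsilon\to0$ for fixed $t$. $\square$

The theorem applies to protocols that were designed without neurons in mind.

**Corollary 5.1.** *Consider a diffusive network*
$$
\dot\sigma_i=F_i(\sigma_i)+G_i(\sigma_i)\sum_ja_{ij}(y_j-\hat y_i),
$$
*whose $C^2$ outputs $y_j(\sigma_j)$ and $\hat y_i(\sigma_i)$ agree on $\mathcal M$ along every edge. Suppose its flow satisfies Assumptions 2 and 3, apart from the condition on currents. Take any neuron satisfying Assumption 1 with $\Omega'(c_0)\ne0$ at an interior point $c_0$ of $I$. Then the network has a spiking implementation satisfying Theorem 5.1.*

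*Proof:* Put $\omega_c=\Omega(c_0)$. Extend the local inverse of $\Omega$ near $\omega_c$ to a function $H$ on $\mathbb R$ with Lipschitz derivative. For small $\eta>0$, set
$$
v_i=H(\omega_c+\eta y_i),\qquad\hat v_i=H(\omega_c+\eta\hat y_i),
$$
and replace $G_i$ by $G_i/\eta$. On $\mathcal K$, the currents lie in $I$ and (5) is the given network. $\square$

**Remark 5.1.** The linear dependence on $\delta$ in (20) is optimal. Suppose a leader has been moving for all time on a nonconstant periodic orbit $\sigma_1(t)$. A follower receives the same train whether every spike is delayed by $\delta$, or the leader and its neuron run $\delta$ later and there is no delay. In one of these two cases, any protocol has asymptotic error at least $\frac12\sup_t|\sigma_1(t)-\sigma_1(t-\delta)|$, which is of order $\delta$.

**Remark 5.2.** The theorem quantifies a noise advantage of the kind observed numerically in [6]. Suppose a link carries the membrane potential plus additive noise of small amplitude $\bar n$. Suppose also that the potential has slope at least $m/\epsilon$ near its upward threshold crossing. Let a detector trigger at the threshold plus $\bar n$, and let it be re-armed once the potential is well below the threshold. It reports each spike with a delay in $[0,2\epsilon\bar n/m]$.

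For a dissipative network, (20) then gives an asymptotic error $O(\epsilon\bar n)$. By comparison, a constant offset $\bar n$ on the unmodulated link $\dot\sigma_2=\sigma_1-\sigma_2$ causes an error $\bar n$.

## VI. Examples

The examples are analytical. In the first three, the neuron is any one allowed by Corollary 5.1.

**Example 6.1 (Linear agents and CPG patterns).** Consider the agents $\dot\sigma_i=S\sigma_i+B\chi_i$ of [6], with $e^{St}$ bounded for $t\ge0$, on a digraph with a spanning tree. Let $M$ make $S-\lambda_lBM$ Hurwitz for all nonzero Laplacian eigenvalues $\lambda_l$. Such an $M$ exists if $(S,B)$ is stabilizable [6, Section IV].

With $y_i=\hat y_i=M\sigma_i$, the diffusive network synchronizes exponentially and has bounded solutions. Assumption 2 holds with the norm $U(\sigma)=\sup_{t\ge0}|\Xi_t\sigma|$ and any levels. Thus the ideal unmodulated controller of [6] has an exactly synchronizing spike implementation on any prescribed bounded set.

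Phase lags are also allowed. Let $S\ne0$ be a skew-symmetric $2\times2$ matrix and $B\ne0$ a vector. On a directed chain, take $y_i=B^{\mathsf T}\sigma_i$, $\hat y_i=B^{\mathsf T}e^{\alpha S}\sigma_i$ and $G_i=e^{-\alpha S}B$. The errors $e^{\alpha S}\sigma_i-\sigma_{i-1}$ form a cascade with Hurwitz diagonal blocks $S-BB^{\mathsf T}$. The spiking chain therefore converges to a traveling wave with lag exactly $\alpha$.

**Example 6.2 (Chaotic agents).** Take Lorenz systems
$$
\dot X_i=10(Y_i-X_i)+\chi_i,\qquad\dot Y_i=28X_i-Y_i-X_iZ_i,\qquad\dot Z_i=X_iY_i-\tfrac83Z_i,
$$
with $\chi_i=k\sum_ja_{ij}(X_j-X_i)$ on a connected undirected graph. We verify the assumptions by the standard argument of [4]. For $U=\sum_i(X_i^2+Y_i^2+(Z_i-38)^2)$ and $k\ge0$,
$$
\dot U\le-2U+\tfrac83\,38^2n .
$$
The network is thus dissipative for all large $U_0<U_1$.

Let $(\xi,\eta,\zeta)=\sigma_i-\sigma_j$. Then
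$$
\dot\eta=(28-Z_i)\xi-\eta-X_j\zeta,\qquad\dot\zeta=Y_i\xi+X_j\eta-\tfrac83\zeta .
$$
On $\mathcal K$, it follows that
$$
\tfrac12\tfrac d{dt}|\sigma_i-\sigma_j|^2\le C\xi^2-\tfrac12(\eta^2+\zeta^2)+\xi(\chi_i-\chi_j),
$$
with $C$ independent of $k$. Summed over all pairs, the last term is at most $-k\lambda_2\sum\xi^2$, where $\lambda_2$ is the algebraic connectivity. Assumption 3 holds for large $k$. The agents therefore synchronize exactly, although the interspike intervals need never settle.

**Example 6.3 (Stabilization).** Take one agent with a self-loop, $\hat y=0$ and $\mathcal M=\{0\}$. Suppose $F(0)=0$, $y(0)=0$, and the origin of $\dot\sigma=F(\sigma)+G(\sigma)y(\sigma)$ is globally asymptotically and locally exponentially stable. A smooth, radially unbounded Lyapunov function [20, Theorem 4.17] gives Assumption 2. Assumption 3 follows by compactness.

A fixed-amplitude spiking link thus achieves semi-global exponential stabilization. The architecture differs from those of [7], [8], [10]. Here the neuron keeps firing at the equilibrium, and the actuator receives bounded pulses whose widths tend to zero.

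The last result shows that a linear synapse cannot replace the comparator, even for two integrators and even if the receiver also filters its own spikes.

**Proposition 6.1.** *Let agent $i\in\{1,2\}$ fire whenever $\int\sigma_i$ increases by $\epsilon$, and let $z_i$ be its spike train. Consider*
$$
\sigma_1\equiv c,\qquad\dot\sigma_2=\epsilon(k_1*z_1+k_2*z_2)-g\sigma_2 .
$$
*Here $k_1\ne0$ and $k_2$ are finite signed measures on $[0,\infty)$, and $\int(k_1+k_2)=g\ge0$, so that the law is unbiased on average. Suppose $\epsilon m<1/4$, where $m$ is the sum of the total variations of $k_1$ and $k_2$. Then, for almost every $c\in[1,2]$ and all but at most one phase lag between the trains, there is a periodic solution with $\sigma_2\not\equiv\sigma_1$.*

*Proof:* Let both trains have period $T=\epsilon/c$, with lag $\alpha T$ for $\alpha\in[0,1)$. The periodic measure $f=\epsilon(k_1*z_1+k_2*z_2)-gc$ has mean zero and variation at most $2\epsilon m$ per period. Let $\xi$ be the zero-mean periodic solution of $\dot\xi=-g\xi+f$.

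By Young's inequality, $g\int_0^T|\xi|\le2\epsilon m$. The variation of $\xi$ per period is therefore at most $4\epsilon m$, and $|\xi|<1$. Hence $\sigma_2=c+\xi$ is positive and has integral $\epsilon$ over every period. It generates the assumed train $z_2$, so it is a solution.

The first Fourier coefficient of $f$ is $c\,(\hat k_1+e^{-2\pi\mathrm i\alpha}\hat k_2)(2\pi\mathrm i/T)$, where the hat denotes the Laplace transform. A nonzero bounded analytic function on a half-plane has nonzero boundary values almost everywhere [21]. Thus $\hat k_1(2\pi\mathrm i/T)\ne0$ for almost every $c$. The coefficient then vanishes for at most one $\alpha$, and otherwise $\xi\not\equiv0$. $\square$

**Remark 6.1.** Some condition on the firing rate is unavoidable. Let a harmonic leader drive a perfect integrator with the current $\omega_c+A\sin(2\pi t/T_0)$, where $|A|<\omega_c$. For $\epsilon=\omega_cT_0$, the neuron can fire at the multiples of $T_0$ whatever the value of $A$. No protocol can then synchronize a follower for all $A$.

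## VII. Conclusions

We have shown that rate coding need not cost any asymptotic accuracy. A finite-dimensional comparator turns an anonymous sum of spike trains into a coupling signal whose ripple vanishes with the disagreement. Exponential synchronization results for unmodulated networks on bounded invariant regions therefore carry over to spiking networks, with nearly the same exponent and with optimal order of sensitivity to timing noise.

The result is semi-global, and the sufficient firing rate produced by the proof is likely to be conservative. It also requires a fixed graph, a known neuron model and sustained firing. Exact synchronization with unknown or mismatched neurons, or with neurons that fall silent between bursts, is left open.
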